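\documentclass[a4paper, 11pt]{article}

\usepackage{amsmath, amssymb, amsthm, enumitem, lmodern}
\usepackage[margin=2.8cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\setlist[enumerate]{topsep=1ex, itemsep=0pt}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Rp}{\mathbb{R}_{+}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\disk}{\mathbb{D}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\J}{\mathrm{J}}
\newcommand{\genus}{\mathsf{g}}
\newcommand{\bd}{\mathsf{b}}
\newcommand{\charge}{\mathbf{c}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Def}{\mathrm{Def}}
\newcommand{\Diff}{\mathrm{Diff}}
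\newcommand{\VectC}{\mathrm{Vect}_{\C}}
\newcommand{\VectR}{\mathrm{Vect}_{\R}}
\newcommand{\GF}{\omega_{\mathrm{GF}}}
\newcommand{\sew}{\mathbin{\infty}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{A short proof of the universality of the conformal anomaly}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Maibach and Peltola recently proved that a local $\Rp$-extension of the sewing operation on the Segal moduli spaces is determined, up to isomorphism, by its central charge. We give a short proof of their theorem. The quotient of two extensions with equal central charges has central charge zero, and a commutator computation shows that its disk-disk cocycle is constant. A section compatible with sewing is then obtained by capping in genus zero, and by cutting along one non-separating loop in positive genus. Independence of the loop reduces to the torus, where it follows from a partition of unity and a quarter turn of the square.

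The argument needs neither the Loewner energy nor the determinant line bundle, and it uses no projective structures, hyperbolic geometry, or Teichm\"uller theory.
\end{abstract}

\tableofcontents

\section{Introduction}

The aim of this article is to explain by elementary means why the breaking of conformal symmetry in two dimensions is governed by one real number, the \emph{central charge}. Maibach~\&~Peltola~\cite{MPa} made this principle precise as a classification of \emph{local $\Rp$-extensions of Segal moduli spaces} (Theorem~\ref{thm:main}). From it, they derived the universality of the Weyl anomaly of conformal field theory, and an answer to a question of Benoist~\cite{Benoist} on restriction functions of loop measures. We give a new proof of the classification, under the same hypotheses.

\subsection{Classification of local \texorpdfstring{$\Rp$}{R+}-extensions}

The Segal moduli space $\M_{\genus,\bd}$ consists of the compact connected Riemann surfaces of genus $\genus$ with $\bd$ analytically parametrized boundary components~\cite{Segal}. The parametrizations allow one to sew two surfaces together, or a surface to itself. An \emph{$\Rp$-extension} is a family of principal $\Rp$-bundles over these spaces, together with associative lifts of the sewing operations. It is \emph{local} if sewing is insensitive to the parametrizations of the boundary components which are not being sewn. Precise definitions are recalled in Section~\ref{sec:setup}. The basic example is the real determinant line bundle, which goes back to Friedan~\&~Shenker~\cite{FS}; see~\cite{MP24}.

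For holomorphic line bundles in place of $\Rp$-bundles, the classification by central charge is due to Segal~\cite[Section~5]{Segal}, with further details in~\cite{Huang, Kriz}. The real counterpart is the main result of~\cite{MPa}.

\begin{theorem}[Universality; {\cite[Theorem~1.1]{MPa}}]
\label{thm:main}
Two local Fr\"olicher smooth $\Rp$-extensions of the Segal moduli spaces are isomorphic whenever their central charges agree.
\end{theorem}

The original proof first identifies the cocycle of sewing two disks with the universal Liouville action, using the Schwarzian derivative and a variational formula of Takhtajan~\&~Teo~\cite{TT}. It adds boundary components by means of Fuchsian projective structures. It then establishes three modular and crossing invariance properties, by comparison with the real determinant line bundle and by Schiffer variation. Finally, it reaches higher genus through hyperbolic pants decompositions and the moves of Hatcher~\&~Thurston~\cite{HT}.

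\subsection{Reduction to the sewing of two disks}

We never compute a cocycle of nonzero central charge. Instead, we divide one extension by the other and show that the quotient is trivial. This takes two independent steps.

\begin{theorem}[Disks at central charge zero]
\label{thm:disks}
Let $E$ be a local Fr\"olicher smooth $\Rp$-extension of central charge zero, and let $Z$ be a reparametrization invariant trivialization. Then the disk-disk cocycle of $Z$ is constant on $\M_{0,1} \times \M_{0,1}$.
\end{theorem}

\begin{theorem}[Extension from disks]
\label{thm:extension}
Let $E$ be a Fr\"olicher smooth $\Rp$-extension with a trivialization $Z$ whose disk-disk cocycle is constant. Then there is a unique section $S$ of $E$ over all $\M_{\genus,\bd}$ which agrees with $Z$ on disks and commutes with sewing and self-sewing. This section is Fr\"olicher smooth.
\end{theorem}

Theorem~\ref{thm:extension} does not assume locality. Beyond the definitions, the proofs use only differential calculus, elementary topology of surfaces, isothermal coordinates, and the uniformization of disks, annuli, and spheres.

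Several of the ideas have precedents. The mechanism behind Theorem~\ref{thm:disks} is that a split Virasoro action gives a flat connection, because its stabilizers are spanned by commutators. This is familiar from the complex setting~\cite{ADKP, BS, Segal}. Capping by disks and moving a seam through disjoint positions both appear in~\cite[Section~5]{MPa}. So does the observation that the discrepancy between two seams on a torus is unchanged when a disk is replaced; here we combine it with a standard fragmentation argument (Lemma~\ref{lem:torus}). The surgery in Lemma~\ref{lem:surgery} goes back to Lickorish~\cite{Lickorish}; see also~\cite[Section~4.1]{FM}. For topological modular functors, Andersen~\&~Ueno~\cite{AU} proved by different methods that the genus zero data determine all genera.

\subsection*{Organization of this article}

Section~\ref{sec:setup} recalls the definitions which enter the statement of Theorem~\ref{thm:main}. Section~\ref{sec:disks} proves Theorem~\ref{thm:disks}. Section~\ref{sec:genus} proves Theorem~\ref{thm:extension} by induction on the genus, and ends with the deduction of Theorem~\ref{thm:main}.

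\section{\texorpdfstring{$\Rp$}{R+}-extensions of Segal moduli spaces}
\label{sec:setup}

In this section, we describe the setting of~\cite{MPa, MPb}: the moduli spaces (Section~\ref{sec:moduli}), their extensions (Section~\ref{sec:extensions}), and the central charge (Section~\ref{sec:charge}). Throughout, ``smooth'' means Fr\"olicher smooth.

\subsection{Surfaces and complex deformations}
\label{sec:moduli}

Write $\J(z) = 1/z$. A point of $\M_{\genus,\bd}$ is an isomorphism class of compact connected Riemann surfaces of genus $\genus$ with $\bd$ labeled boundary components, each carrying a negatively oriented analytic parametrization by $S^1$. The \emph{unit disk} $\disk$ is $\{|z| \le 1\}$ with parametrization~$\J$. \emph{Sewing} two boundary components with parametrizations $\zeta_1$ and $\zeta_2$ identifies $\zeta_1(z)$ with $\zeta_2(\J(z))$. We denote the result by $\Sigma_1 \sew \Sigma_2$, or by $\infty \Sigma$ for \emph{self-sewing}, and leave the labels implicit. Conversely, a surface may be cut along any analytically parametrized simple closed curve in its interior.

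Let $\Def$ be the set of \emph{complex deformations}: analytic embeddings $S^1 \to \C \setminus \{0\}$ winding once positively around~$0$. It is open in the space $\mathcal{O}(S^1)$ of analytic functions on the circle. Smooth functions on it obey the usual rules of calculus, including the chain rule and the symmetry of second derivatives~\cite[Chapter~I]{KM}. It contains the group $\Diff$ of orientation-preserving analytic diffeomorphisms of~$S^1$.

Deforming a boundary component by $\phi \in \Def$ replaces its parametrization $\zeta$ with $\zeta \circ \phi$, by analytic continuation, and moves the boundary accordingly. The result is denoted $\Sigma * \phi$ when it exists. For $\Sigma = \disk$, it always does. The Fr\"olicher structure on $\M_{\genus,\bd}$ is constructed from these operations in~\cite[Section~4]{MPb}. We use it as follows.
\begin{enumerate}[label=(F\arabic*), leftmargin=3em]
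\item \label{F1} Sewing, self-sewing, and boundary deformation are smooth.
\item \label{F2} A function is smooth if it is smooth along the \emph{generating curves}. These arise from a fixed surface by cutting along finitely many disjoint analytic curves, deforming boundary components by smooth curves in $\Def$, and sewing back.
\end{enumerate}

\subsection{Extensions, cocycles, and locality}
\label{sec:extensions}

\begin{definition}
A smooth \emph{$\Rp$-extension} $E$ is a family of smooth principal $\Rp$-bundles over the spaces $\M_{\genus,\bd}$, with smooth bundle morphisms
\[
E(\Sigma_1) \otimes E(\Sigma_2) \longrightarrow E(\Sigma_1 \sew \Sigma_2), \qquad E(\Sigma) \longrightarrow E(\infty \Sigma),
\]
again denoted by $\infty$, and with lifts of the relabelings. These are associative and symmetric: the outcome of several sewings depends neither on their order nor on the labels.\footnote{This includes two surfaces joined along two seams, where either seam may be sewn first. See the list of cocycle identities in~\cite[Section~3.3]{MPa}.} An \emph{isomorphism} of extensions is a family of smooth bundle isomorphisms which commutes with sewing and self-sewing.
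\end{definition}

A \emph{trivialization} $Z$ is a smooth section over all $\M_{\genus,\bd}$. It defines smooth real-valued \emph{cocycles} by
\[
Z(\Sigma_1) \sew Z(\Sigma_2) = e^{\Omega(\Sigma_1, \Sigma_2)} Z(\Sigma_1 \sew \Sigma_2), \qquad
\infty Z(\Sigma) = e^{\Omega(\Sigma)} Z(\infty \Sigma).
\]
The \emph{disk-disk cocycle} is the restriction of the first one to $\M_{0,1} \times \M_{0,1}$. The axioms give $\Omega(\Sigma_1, \Sigma_2) = \Omega(\Sigma_2, \Sigma_1)$ and, for a chain of three surfaces,
\begin{equation}
\label{eq:assoc}
\Omega(\Sigma_1, \Sigma_2) + \Omega(\Sigma_1 \sew \Sigma_2, \Sigma_3) = \Omega(\Sigma_2, \Sigma_3) + \Omega(\Sigma_1, \Sigma_2 \sew \Sigma_3).
\end{equation}

\begin{definition}[{\cite[Section~3.4]{MPa}}]
\label{def:local}
A trivialization is \emph{reparametrization invariant} if $\Omega(\Sigma_1, \Sigma_2)$ is unchanged when an element of $\Diff$ acts at a boundary component which is not being sewn. The extension is \emph{local} if it has such a trivialization.
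\end{definition}

\subsection{Central charge}
\label{sec:charge}

For a surface $\Sigma$ with a distinguished boundary component, put
\[
Z_\Sigma(\psi) = Z(\Sigma * \psi) \otimes Z(\Sigma)^\vee \in E(\Sigma * \psi) \otimes E(\Sigma)^\vee .
\]
If $\Sigma'$ is attached at another boundary component, we may sew the same element of $E(\Sigma')$ to both factors. This identifies the torsors belonging to $\Sigma$ and to $\Sigma' \sew \Sigma$, in such a way that
\begin{equation}
\label{eq:change}
Z_\Sigma(\psi) = e^{\Omega(\Sigma', \Sigma * \psi) - \Omega(\Sigma', \Sigma)} \, Z_{\Sigma' \sew \Sigma}(\psi).
\end{equation}
The identified torsors are the fibers of the central extension of $\Def$ in~\cite[Section~3.1]{MPa}, whose product is $Z_\disk(\phi) \cdot Z_{\disk * \phi}(\psi) = Z_\disk(\phi \circ \psi)$. Its cocycle $\Gamma$ is defined by
\[
Z_\disk(\phi) \cdot Z_\disk(\psi) = e^{\Gamma(\phi, \psi)} Z_\disk(\phi \circ \psi), \qquad \text{that is,} \qquad Z_\disk(\psi) = e^{\Gamma(\phi, \psi)} Z_{\disk * \phi}(\psi).
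\]
Write $\disk * \phi = D' \sew A$ and $\disk = D'' \sew A$ with a common annular collar $A$. For $\psi$ near the identity, two applications of~\eqref{eq:change} give
\begin{equation}
\label{eq:Gamma}
\Gamma(\phi, \psi) = \big[ \Omega(D', A * \psi) - \Omega(D', A) \big] - \big[ \Omega(D'', A * \psi) - \Omega(D'', A) \big].
\end{equation}

Let $\VectC$ be the space of analytic complex vector fields $v = v(z)\partial_z$ along $S^1$, viewed as a real Lie algebra with bracket $[v, w] = (v'w - vw')\partial_z$. Let $\VectR$ be the subalgebra of fields tangent to~$S^1$. For smooth curves $\phi_s$ and $\psi_t$ starting at the identity with velocities $v$ and $w$, the Lie algebra cocycle is
\begin{equation}
\label{eq:omega}
\omega(v, w) = \tfrac12 \, \partial_s \partial_t \big|_{s = t = 0} \big( \Gamma(\phi_s, \psi_t) - \Gamma(\psi_t, \phi_s) \big).
\end{equation}
The $\C$-bilinear Gel'fand--Fuks cocycle is given by $\GF(\ell_n, \ell_m) = \frac{\ii}{12} n^3 \delta_{n+m,0}$, where $\ell_n = -z^{n+1} \partial_z$.

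\begin{definition}[{\cite[Section~3.5]{MPa}}]
\label{def:charge}
The \emph{central charge} of $E$ is the number $\charge \in \R$ such that
\begin{equation}
\label{eq:charge}
\omega(v, w) = \mathbf{a} \Re \GF(v, w) + \charge \Im \GF(v, w) + \lambda([v, w])
\end{equation}
for some $\mathbf{a} \in \R$ and some $\R$-linear functional $\lambda \colon \VectC \to \R$. It is independent of~$Z$.
\end{definition}

The existence of the decomposition~\eqref{eq:charge}, a real form of the Gel'fand--Fuks theorem~\cite{GF, MPb}, is what gives meaning to the hypothesis of Theorem~\ref{thm:main}.\footnote{In~\cite[Section~3.5]{MPa}, $\charge$ is first introduced as a coefficient of the class of $\Gamma$ in group cohomology. As recorded there, differentiating that relation gives~\eqref{eq:charge} with the same $\charge$.} We need no further cohomological input.

Lastly, write $z = e^{\ii x}$, and let $p_n = \sin(nx) \partial_x$ and $q_n = \cos(nx) \partial_x$, which lie in $\VectR$. Then
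\begin{equation}
\label{eq:brackets}
[f \partial_x, \partial_x] = f' \partial_x, \qquad [p_n, q_n] = n \, \partial_x, \qquad \GF(p_n, q_n) = -n^3/24 .
\end{equation}
Every analytic function on the circle is a derivative plus a constant. Hence the first two identities show that $\VectR$ and $\VectC$ are each spanned by their brackets.

\section{Disk-disk cocycles at central charge zero}
\label{sec:disks}

In this section, $E$ is local and $Z$ is reparametrization invariant. We first show that the variation of the disk-disk cocycle under a displacement of the seam is a sum of two terms, one for each disk (Section~\ref{sec:separation}). We then show that it vanishes if $\charge = 0$ (Section~\ref{sec:vanishing}).

\subsection{Separation of variables}
\label{sec:separation}

For $\phi \in \Def$, let $D^-_\phi$ be the closed exterior of $\phi(S^1)$ in the Riemann sphere $\hat\C$, with boundary parametrization $\phi$. Let $D^+_\phi$ be the closed interior, with parametrization $\phi \circ \J$. Put $\phi^\J = \J \circ \phi \circ \J$. The map $\J$ gives isomorphisms $D^-_\phi \cong \disk * \phi$ and $D^+_\phi \cong D^-_{\phi^\J}$. By~\ref{F1} and the symmetry of $\Omega$, the function
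\begin{equation}
\label{eq:G}
G(\phi, \xi) = \Omega(D^-_\phi, D^+_\xi) = G(\xi^\J, \phi^\J)
\end{equation}
is smooth on $\Def \times \Def$.

For $v \in \VectC$, choose a smooth curve $\psi_t$ in $\Def$ starting at the identity with velocity $v$. For smooth functions $f$ on $\Def$, put
\[
X_v f(\phi) = \partial_t \big|_{t=0} f(\phi \circ \psi_t) = \mathrm{d}f_\phi(\phi' v).
\]
Since $(\phi' v)' w - (\phi' w)' v = \phi' (v'w - vw')$, we have $[X_v, X_w] = X_{[v,w]}$. The same relation holds for the operators $Y_v$ on $\Def \times \Def$ which move both variables by~$\psi_t$. Define
\[
K_v(\phi, \xi) = Y_v G(\phi, \xi) = \partial_t \big|_{t=0} G(\phi \circ \psi_t, \xi \circ \psi_t), \qquad
\theta_v(\phi) = \partial_t \big|_{t=0} \Gamma(\phi, \psi_t).
\]
Thus,
\begin{equation}
\label{eq:K}
Y_v K_w - Y_w K_v = K_{[v,w]}.
\end{equation}

\begin{lemma}
\label{lem:separation}
For all $v, w \in \VectC$ and $\phi, \xi \in \Def$, the following hold.
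\begin{enumerate}
\item \label{it:split} $K_v(\phi, \xi) = K_v(\id, \xi) - \theta_v(\phi)$. In particular, $\theta_v$ is smooth, is $\R$-linear in $v$, and vanishes at the identity.
\item \label{it:real} If $v \in \VectR$, then $\theta_v = 0$.
\item \label{it:curv} The function $X_v \theta_w - X_w \theta_v - \theta_{[v,w]}$ is constant and equal to $2\omega(v, w)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $r > 1$ such that $\phi$ and $\xi$ extend univalently and without zeroes to a neighborhood of $\{1/r \le |z| \le r\}$. Write $\phi_r(z) = \phi(rz)$ and $\xi_r(z) = \xi(rz)$. Let $A$ be the annulus $\{1 \le |z| \le r\}$, with parametrizations $z \mapsto z$ and $z \mapsto r/z$. For $\psi$ near the identity, let $A * \psi$ be its deformation at the inner boundary, that is, the region between $\psi(S^1)$ and $rS^1$. Mapping this region by $\phi$ and by $\xi$, respectively, we see that
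\[
D^-_{\phi_r} \sew (A * \psi) = D^-_{\phi \circ \psi}, \qquad (A * \psi) \sew D^+_{\xi \circ \psi} = D^+_{\xi_r}.
\]
The cocycle identity~\eqref{eq:assoc} for this chain of a disk, an annulus, and a disk reads
\[
G(\phi \circ \psi, \xi \circ \psi) = G(\phi_r, \xi_r) + \Omega(A * \psi, D^+_{\xi \circ \psi}) - \Omega(D^-_{\phi_r}, A * \psi).
\]
Subtract this from the same identity with $\id$ in place of $\phi$. The middle term on the right cancels. By~\eqref{eq:Gamma} with $D' = D^-_{\phi_r}$ and $D'' = D^-_{\id_r}$, we are left with
\[
G(\psi, \xi \circ \psi) - G(\phi \circ \psi, \xi \circ \psi) = \Gamma(\phi, \psi) + (\text{terms independent of } \psi).
\]
Differentiating along $\psi_t$ proves Item~\ref{it:split}.

For $v \in \VectR$, we may take $\psi_t \in \Diff$. Both differences in~\eqref{eq:Gamma} then vanish by Definition~\ref{def:local}, which proves Item~\ref{it:real}.

For Item~\ref{it:curv}, put $\eta_v(\xi) = K_v(\id, \xi)$ and insert $K_v(\phi, \xi) = \eta_v(\xi) - \theta_v(\phi)$ into~\eqref{eq:K}:
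\[
\big( X_v \theta_w - X_w \theta_v - \theta_{[v,w]} \big)(\phi) = \big( X_v \eta_w - X_w \eta_v - \eta_{[v,w]} \big)(\xi).
\]
The right-hand side does not involve $\phi$, so the left-hand side is constant. At $\phi = \id$, the term $\theta_{[v,w]}$ vanishes, and the other two give $2\omega(v, w)$ by~\eqref{eq:omega}.
\end{proof}

\subsection{Vanishing of the variation}
\label{sec:vanishing}

\begin{lemma}
\label{lem:vanishing}
If $\charge = 0$, then $\theta_v = 0$ for all $v \in \VectC$.
\end{lemma}

\begin{proof}
By Items~\ref{it:real} and~\ref{it:curv} of Lemma~\ref{lem:separation}, $\omega$ vanishes on $\VectR \times \VectR$. Evaluating~\eqref{eq:charge} at $(p_n, q_n)$ gives $\mathbf{a} n^3/24 = n \lambda(\partial_x)$ for every $n \ge 1$, so $\mathbf{a} = 0$. Hence $\omega(v, w) = \lambda([v, w])$. Since $\VectR$ is spanned by its brackets, $\lambda$ vanishes on it. The functions $\tilde\theta_v = \theta_v + 2\lambda(v)$ therefore satisfy
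\begin{equation}
\label{eq:flat}
\tilde\theta_{[v,w]} = X_v \theta_w - X_w \theta_v \quad \text{for } v, w \in \VectC, \qquad \tilde\theta_v = 0 \quad \text{for } v \in \VectR .
\end{equation}

Fix $\phi \in \Def$. Let $\mathfrak{h} \subset \VectC$ consist of the pullbacks $\phi^* u$ of holomorphic vector fields $u$ defined near $D^-_\phi$. The flow $f_t$ of such a field $u$ is conformal on a fixed neighborhood of $D^-_\phi$ for small $t$. It gives isomorphisms $D^-_{\phi \circ \psi} \cong D^-_{f_t \circ \phi \circ \psi}$ for all $\psi$ near the identity. So $K_w(f_t \circ \phi, \xi)$, and with it $\theta_w(f_t \circ \phi)$, is independent of $t$. The velocity of $f_t \circ \phi$ at $t = 0$ is $\phi' \cdot \phi^* u$. Thus $X_v \theta_w(\phi) = 0$ for $v \in \mathfrak{h}$ and all $w$, and~\eqref{eq:flat} yields
\[
\tilde\theta_{[v,w]}(\phi) = 0, \qquad v, w \in \mathfrak{h}.
\]

Now use a Riemann map to choose a coordinate $y$ in which $D^-_\phi = \{|y| \le 1\}$. This coordinate extends across the analytic boundary. We observe two facts.
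\begin{enumerate}
\item Every element of $\mathfrak{h}$ is a bracket of elements of $\mathfrak{h}$. Indeed, $u(y) \partial_y = [U(y) \partial_y, \partial_y]$ for a primitive $U$ of~$u$.
\item We have $\VectC = \mathfrak{h} + \VectR$. Indeed, write an analytic field along $\{|y| = 1\}$ as $\ii y f(y) \partial_y$. By Fourier expansion, there is a function $h$, holomorphic near $\{|y| \le 1\}$, with $\Im h = \Im f$ on the circle. Then $\ii y (f - h) \partial_y$ is tangent to the circle.
\end{enumerate}
It follows that $\tilde\theta_v(\phi) = 0$ for every $v \in \VectC$. Since $\phi$ was arbitrary, $\theta_v$ is constant, and it vanishes at the identity.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:disks}]
By Lemmas~\ref{lem:separation} and~\ref{lem:vanishing}, $K_v(\phi, \xi)$ does not depend on $\phi$. The symmetry~\eqref{eq:G} gives $K_v(\phi, \xi) = K_{\J^* v}(\xi^\J, \phi^\J)$, so it does not depend on $\xi$ either. Then~\eqref{eq:K} shows that $K_{[v,w]} = 0$. Since brackets span $\VectC$, all $K_v$ vanish.

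Consequently, $F(\phi) = G(\phi, \phi)$ satisfies $\mathrm{d}F_\phi(\phi' v) = K_v(\phi, \phi) = 0$. As $\phi'$ has no zeroes, $\mathrm{d}F = 0$. The set $\Def$ is connected: any $\phi$ equals $f \circ \psi$, with $\psi \in \Diff$ and $f$ a Riemann map onto $D^+_\phi$ fixing $0$; the maps $f(sz)/s$, for $0 \le s \le 1$, join $f$ to a linear map; and $\Diff$ is connected. Hence $F$ is constant.

Finally, given two disks $D_1$ and $D_2$, map the sphere $D_1 \sew D_2$ conformally onto $\hat\C$, with $\infty$ inside $D_1$ and $0$ inside $D_2$. Then $(D_1, D_2) = (D^-_\phi, D^+_\phi)$, where $\phi$ parametrizes the seam. Thus $\Omega(D_1, D_2) = F(\phi)$ is constant.
\end{proof}

\section{From disks to all surfaces}
\label{sec:genus}

In this section, we prove Theorem~\ref{thm:extension} by induction on the genus, treating all numbers of boundary components at once. We call a section $S$ \emph{multiplicative up to genus $\genus$} if it is defined on all surfaces of genus at most $\genus$, and if
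\[
S(\Sigma_1) \sew S(\Sigma_2) = S(\Sigma_1 \sew \Sigma_2), \qquad \infty S(\Sigma) = S(\infty \Sigma)
\]
whenever the sewn surface has genus at most $\genus$. None of the constructions below refers to the labels, so by symmetry they all commute with relabeling.

\subsection{Genus zero}

\begin{proposition}
\label{prop:zero}
If the disk-disk cocycle of $Z$ is constant, there is a smooth section $S$, multiplicative up to genus $0$, which equals $Z$ on disks.
\end{proposition}

\begin{proof}
By assumption, the element $S(\hat\C) = Z(D_1) \sew Z(D_2)$ is the same for all disks $D_1$ and $D_2$. By \emph{capping} a boundary component, we mean sewing $Z(\disk)$ to it. For $\Sigma$ of genus zero, let $S(\Sigma)$ be the unique element of $E(\Sigma)$ which becomes $S(\hat\C)$ when all boundary components are capped. On disks, this gives $S = Z$. In general, $\log(S/Z)$ is a constant minus a finite sum of cocycles, so $S$ is smooth.

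Capping all but one of the boundary components of $S(\Sigma)$ gives an element over some disk $D$. One more cap turns it into $S(\hat\C)$, so this element is $Z(D)$. Now cap all boundary components of $S(\Sigma_1) \sew S(\Sigma_2)$. By associativity, we may attach the caps first, and the result is $Z(D_1) \sew Z(D_2) = S(\hat\C)$ for two disks $D_1$ and $D_2$. Hence $S(\Sigma_1) \sew S(\Sigma_2) = S(\Sigma_1 \sew \Sigma_2)$. Self-sewing never produces a surface of genus zero.
\end{proof}

\subsection{Cutting along a loop}
\label{sec:cutting}

In Sections~\ref{sec:cutting}--\ref{sec:surgery}, we fix $\genus \ge 1$ and a section $S$ which is multiplicative up to genus $\genus - 1$. All surfaces have genus at most~$\genus$. By a \emph{loop}, we mean a smooth \emph{non-separating} simple closed curve in the interior of a surface.

Any smooth simple closed curve in the interior has arbitrarily thin collars on one side. Such a collar is conformally a round annulus. Its middle circle is an analytic curve which is isotopic to the given one, disjoint from it, and as close to it as we wish. We call it an \emph{analytic parallel}.

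\begin{lemma}
\label{lem:cut}
One can assign to each loop $\alpha \subset \Sigma$ an element $S_\alpha(\Sigma) \in E(\Sigma)$, depending only on the isomorphism class of $(\Sigma, \alpha)$, with the following properties.
\begin{enumerate}
\item \label{it:self} If $\Sigma = \infty \Sigma'$ with seam $\alpha$, then $S_\alpha(\Sigma) = \infty S(\Sigma')$.
\item \label{it:disjoint} If $\alpha$ and $\beta$ are disjoint, then $S_\alpha(\Sigma) = S_\beta(\Sigma)$.
\item \label{it:sew} If $\Sigma = \Sigma_1 \sew \Sigma_2$ and $\alpha \subset \Sigma_1$, then $S_\alpha(\Sigma) = S_\alpha(\Sigma_1) \sew S(\Sigma_2)$.
\end{enumerate}
\end{lemma}

\begin{proof}
First consider analytically parametrized loops. Cutting along one lowers the genus by one, so we may take Item~\ref{it:self} as the definition.

For Item~\ref{it:disjoint}, cut along both loops. This leaves one or two pieces, of genus less than~$\genus$. Take the values of $S$ on the pieces and sew along $\beta$. By multiplicativity, we obtain the value of $S$ on the surface cut along $\alpha$ only. Sewing next along $\alpha$ gives $S_\alpha(\Sigma)$. The opposite order gives $S_\beta(\Sigma)$, and the order does not matter.

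In Item~\ref{it:sew}, $\Sigma_1$ has positive genus, so $S(\Sigma_2)$ is defined. Let $\Sigma_1'$ be $\Sigma_1$ cut along $\alpha$. Then
\[
S_\alpha(\Sigma) = \infty S(\Sigma_1' \sew \Sigma_2) = \infty \big( S(\Sigma_1') \sew S(\Sigma_2) \big) = \big( \infty S(\Sigma_1') \big) \sew S(\Sigma_2) = S_\alpha(\Sigma_1) \sew S(\Sigma_2).
\]

For an arbitrary loop $\alpha$, set $S_\alpha = S_{\alpha'}$, where $\alpha'$ is any analytically parametrized loop disjoint from $\alpha$. Two such choices both miss a sufficiently close analytic parallel of $\alpha$, so they give the same element. For analytic $\alpha$, we recover the previous definition, whatever the parametrization. Items~\ref{it:disjoint} and~\ref{it:sew} follow for all loops by passing to close analytic parallels.
\end{proof}

It remains to show that the discrepancy
\[
\delta(\Sigma; \alpha, \beta) = \log \big( S_\alpha(\Sigma) / S_\beta(\Sigma) \big) = - \delta(\Sigma; \beta, \alpha)
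\]
always vanishes.

\subsection{Loops crossing once}

\begin{lemma}
\label{lem:torus}
If $\alpha$ and $\beta$ meet transversally in exactly one point, then $S_\alpha(\Sigma) = S_\beta(\Sigma)$.
\end{lemma}

\begin{proof}
Every neighborhood of $\alpha \cup \beta$ contains a one-holed torus $H$ with $\alpha \cup \beta$ in its interior. Passing to an analytic parallel, we may assume that $\partial H$ is analytic, and we parametrize it. Both $\Sigma$ and $H \sew \disk$ are obtained by sewing a surface to $H$, so Item~\ref{it:sew} of Lemma~\ref{lem:cut} gives
\begin{equation}
\label{eq:germ}
\delta(\Sigma; \alpha, \beta) = \delta(H; \alpha, \beta) = \delta(H \sew \disk; \alpha, \beta).
\end{equation}
Thus $\delta$ depends only on the complex structure near $\alpha \cup \beta$, and it suffices to treat closed tori. After an orientation-preserving diffeomorphism, the torus is $T = \R^2/\Z^2$ and the loops are $\alpha_0$ and $\beta_0$, where
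\[
\alpha_i = \{x = i/3\}, \qquad \beta_i = \{y = i/3\}, \qquad i = 0, 1, 2.
\]
By the existence of isothermal coordinates, each smooth Riemannian metric $m$ on $T$ defines a Riemann surface $T_m$. Our given torus is of this form. By Item~\ref{it:disjoint} of Lemma~\ref{lem:cut}, the number
\[
\delta(m) = \delta(T_m; \alpha_i, \beta_i)
\]
is the same for $i = 0, 1, 2$. By~\eqref{eq:germ}, it does not change when $m$ is modified on a compact subset of one of the open sets $U_i = T \setminus (\alpha_i \cup \beta_i)$.

These three sets cover $T$, because a point lies on at most one $\alpha_i$ and at most one $\beta_j$. Let $\rho_0, \rho_1, \rho_2$ be a subordinate smooth partition of unity, and let $e = \mathrm{d}x^2 + \mathrm{d}y^2$. Consider the four metrics
\[
m, \qquad m + \rho_0 (e - m), \qquad m + (\rho_0 + \rho_1)(e - m), \qquad e .
\]
Consecutive ones differ only on a compact subset of some $U_i$. Hence $\delta(m) = \delta(e)$.

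The quarter turn $(x, y) \mapsto (-y, x)$ is a conformal automorphism of $T_e$ which exchanges $\alpha_0$ and $\beta_0$. Therefore $\delta(e) = -\delta(e)$, and so $\delta(m) = 0$.
\end{proof}

\subsection{Arbitrary loops}
\label{sec:surgery}

\begin{lemma}
\label{lem:surgery}
The element $S_\alpha(\Sigma)$ does not depend on the loop $\alpha$.
\end{lemma}

\begin{proof}
Let $\alpha$ and $\beta$ be two loops. Replacing $\beta$ by a generic parallel copy, which does not change $S_\beta$, we may assume that they meet transversally in $n$ points. We use induction on $n$. The cases $n = 0$ and $n = 1$ are Lemmas~\ref{lem:cut} and~\ref{lem:torus}.

For $n \ge 2$, take an arc $b$ of $\beta$ between two consecutive intersection points. Its endpoints divide $\alpha$ into arcs $a_1$ and $a_2$. The simple closed curves $a_1 \cup b$ and $a_2 \cup b$ add up to $\alpha$ in homology modulo~$2$. A simple closed curve is non-separating exactly when some closed curve has odd intersection number with it. Hence one of the two, say $a_1 \cup b$, is non-separating.

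Push $a_1 \cup b$ slightly to one side to obtain a loop $\gamma$, choosing the side which lies inside the first of its two corners. Near that corner and along $b$, the loop $\gamma$ meets neither $\alpha$ nor $\beta$. Near the second corner, it crosses each of them at most once. Along $a_1$, it misses $\alpha$ and crosses $\beta$ at most $n - 2$ times. Thus $|\gamma \cap \alpha| \le 1$ and $|\gamma \cap \beta| \le n - 1$. The induction hypothesis gives $S_\alpha = S_\gamma = S_\beta$.
\end{proof}

\subsection{Construction of the isomorphism}

\begin{proof}[Proof of Theorem~\ref{thm:extension}]
Proposition~\ref{prop:zero} starts the induction. Suppose that $S$ is multiplicative up to genus $\genus - 1$. For $\Sigma$ of genus $\genus$, set $S(\Sigma) = S_\alpha(\Sigma)$, which is well-defined by Lemma~\ref{lem:surgery}. In lower genus, the same equality already holds by multiplicativity.

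Item~\ref{it:self} of Lemma~\ref{lem:cut} says that $S$ commutes with self-sewing. If $\Sigma_1 \sew \Sigma_2$ has genus $\genus$, then one of the two surfaces has positive genus and so contains a loop. Item~\ref{it:sew} then says that $S$ commutes with this sewing. Hence $S$ is multiplicative up to genus $\genus$, which completes the induction. Every definition was forced by multiplicativity and the values on disks, so $S$ is unique.

For smoothness, consider a generating curve $\Sigma(t)$ as in~\ref{F2}, near a time $t_0$. It is sewn from finitely many pieces which vary only by deformation of their boundaries. At time $t_0$, cut each piece along further disjoint analytic loops until it has genus zero. For $t$ near $t_0$, the moving boundaries do not meet these loops. So $\Sigma(t)$ is obtained by a fixed sequence of sewings and self-sewings from smooth curves $P_1(t), \dots, P_k(t)$ of genus zero surfaces. By multiplicativity, $\log(S/Z)(\Sigma(t))$ is the sum of the terms $\log(S/Z)(P_i(t))$ and of finitely many cocycles evaluated along smooth curves. All of these are smooth in $t$, by Proposition~\ref{prop:zero} and~\ref{F1}. Thus $S$ is smooth by~\ref{F2}.
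\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $E_1$ and $E_2$ be local smooth extensions with equal central charges. Choose reparametrization invariant trivializations $Z_1$ and $Z_2$, with cocycles $\Omega_1$ and $\Omega_2$. The $\Rp$-equivariant maps $E_1(\Sigma) \to E_2(\Sigma)$ form a smooth extension $E = E_1^\vee \otimes E_2$. It has the trivialization $Z = Z_1^\vee \otimes Z_2$, with cocycles $\Omega_2 - \Omega_1$, and $Z$ is reparametrization invariant. Since~\eqref{eq:Gamma} and~\eqref{eq:omega} are linear in $\Omega$, the central charge of $E$ is zero.

By Theorem~\ref{thm:disks}, the disk-disk cocycle of $Z$ is constant. Theorem~\ref{thm:extension} then provides a smooth section of $E$ commuting with sewing and self-sewing. Such a section is precisely an isomorphism $E_1 \to E_2$.
\end{proof}

\begin{remark}
The argument also describes all isomorphisms. Two of them differ by a factor $e^{B}$, where $B(D_1) + B(D_2) = B(\hat\C)$ for all disks $D_1$ and $D_2$. So $B$ equals a constant $k$ on disks. The Euler characteristic is additive under sewing, and the uniqueness in Theorem~\ref{thm:extension} gives $B = k(2 - 2\genus - \bd)$ on $\M_{\genus,\bd}$. Conversely, every $k \in \R$ occurs.
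\end{remark}

\end{document}
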